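\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Non-abelian quadrirational Yang-Baxter maps]{On the classification of non-abelian quadrirational Yang-Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-abelian quadrirational maps of subclass $[2{:}2]$ and decide which of them satisfy the Yang-Baxter relation. Up to equivalence, the ten maps of the $F$ and $H$ lists have exactly eight non-abelian Yang-Baxter extensions.
\end{abstract}

\maketitle

\section{Introduction}

Adler, Bobenko and Suris \cite{ABS} reduced the quadrirational maps of $\PP\times\PP$ of subclass $[2{:}2]$ to five normal forms $F_I,\dots,F_V$, all of which are Yang-Baxter maps. Twisting them by symmetries gives five more, the $H$-list \cite{PSTV}. Some of these ten maps were extended to non-commuting variables in \cite{ABS,Doliwa}. Kassotakis and Kouloukas \cite{KK} then proposed four non-abelian lists, called $\mathcal K$, $\Lambda$, $\mathcal H$ and $\mathcal F$. Hierarchies built on them are given in \cite{Kass}, Lax matrices in \cite{KKN}, and a version of $H_{III}^B$ on positive definite matrices is studied in \cite{LPW}. These works construct examples. They do not determine how many non-abelian extensions a given map has, or which of them keep the Yang-Baxter property.

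In this article we answer both questions. As in \cite{KK} the parameters are central, but we make no assumption on the form of the rational expressions. The results are the following.
\begin{enumerate}
\item The non-abelian extensions of a map of subclass $[2{:}2]$ correspond bijectively to the quadratic factors of its discriminant quartic, and one formula gives them all (Theorem \ref{thm1}). The maps $F_I,\dots,F_V$ have $6,4,3,2,1$ extensions respectively.
\item Extensions placed on the faces of a cube are consistent if and only if their abelian limits are consistent and the quadratic factors agree on every edge (Theorem \ref{thm2}). This covers all Yang-Baxter families and all entwining maps of the subclass.
\item The $F$ and $H$ lists have exactly thirteen non-abelian Yang-Baxter extensions, forming eight equivalence classes (Theorem \ref{thm3}). One class does not occur in \cite{KK}.
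\item The other extensions, taken uniformly in the parameters, become Yang-Baxter maps after a twist by an anti-involution, such as matrix transposition (Proposition \ref{twist}).
\end{enumerate}
The classification also corrects the picture given in \cite{KK,KKN}. The maps $\mathcal K_I$ and $\Lambda_I$ are equivalent, while $\mathcal H_I$, $\mathcal F_I$, $\mathcal F_{II}$ and $\mathcal F_{IV}$ do not satisfy the Yang-Baxter relation as they stand. Item (4) repairs these four maps.

Several ideas are borrowed. Matching singularities along the edges of a cube is the method of \cite{ABS,PSTV} in the abelian setting, and reading Lax matrices off M\"obius transformations is due to Suris and Veselov \cite{SV}. Triangular matrices are the standard tool for non-commutative derivatives \cite{KVV}. M\"obius transformations with coefficients in one variable were used by Usnich \cite{Usnich} to lift Cremona maps up to inner automorphisms. Here we need lifts whose relations hold exactly.

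Section \ref{sec2} contains the definitions and a motivating example. Quadrirational maps are classified in Section \ref{sec3} and Yang-Baxter maps in Section \ref{sec4}. Section \ref{sec5} states what remains open, and Appendix \ref{app} collects the formulas.

\section{Definitions and two non-abelian extensions of $H_{III}^B$}\label{sec2}

Let $k$ be an algebraically closed field of characteristic zero containing all parameters. Let $\F$ and $\F_3$ be the free skew fields over $k$ on $u,v$ and on $u,v,w$. Their elements are rational expressions in non-commuting variables, identified when they agree on generic matrices of all sizes. We use the following standard facts \cite{Cohn,KVV}.
\begin{enumerate}
\item[(a)] An identity of $\F$ or $\F_3$ holds, wherever both sides are defined, in every division algebra and every matrix algebra over a field containing its coefficients.
\item[(b)] The centre of $\F$ is $k$. A $k$-derivation of $\F$ into a bimodule is determined by its values on $u,v$, which can be chosen freely.
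\item[(c)] Every nonzero element of $\F$ equals $cL^{-1}b$, where $L=L_0+L_1u+L_2v$ is invertible over $\F$ and $L_i,b,c$ are matrices over $k$. If the size of $L$ is minimal, the entries of $L^{-1}b$ are linearly independent over $k$, and so are those of $cL^{-1}$ \cite{CR}.
\item[(d)] Let $K=k(\sigma,\tau)$ and order the free group $\mathcal G$ on $U,V$ so that $U,V>1$. Then $u\mapsto\sigma+U$, $v\mapsto\tau+V$ embeds $\F$ in the skew field $K((\mathcal G))$ of Malcev-Neumann series \cite{Lewin}.
\end{enumerate}
A \emph{basis} of $\F$ or $\F_3$ is the image of the generators under a $k$-automorphism.

\begin{definition}
A map $R:(u,v)\mapsto(x,y)$ with $x,y\in\F$ is a \emph{non-abelian quadrirational map} if $(x,y)$, $(x,v)$ and $(u,y)$ are bases of $\F$. Its \emph{opposite} $R^{\op}$ is obtained by reversing all products.
\end{definition}

\begin{definition}
A family of maps $R^{pq}$, indexed by the pairs of distinct elements of a set of at least three parameters, is \emph{Yang-Baxter} if
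$R^{pq}_{12}R^{pt}_{13}R^{qt}_{23}=R^{qt}_{23}R^{pt}_{13}R^{pq}_{12}$
for all distinct $p,q,t$. Two families are \emph{equivalent} if they are conjugate by $\kappa_p\times\kappa_q$, with $\kappa_p\in PGL_2(k)$, after a relabelling of the parameters.
\end{definition}

For an invertible matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we put
\[
z\cdot M=(zb+d)^{-1}(za+c),
\]
so that $(z\cdot M,1)$ is a left multiple of $(z,1)M$. This is a right action. With $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we have
\begin{equation}\label{mob}
z\cdot(Mf^{-1})=f\,(z\cdot M)f^{-1},\qquad
\tilde z=(az+b)(cz+d)^{-1}\iff z=\tilde z\cdot(JMJ^{-1}).
\end{equation}
The second formula follows from $(\tilde z,1)J=(1,-\tilde z)$. If $M\in GL_2(k(v))$, then $(u\cdot M,v)$ is a basis, since the substitution is birational on matrices of each size.

\begin{lem}\label{easy}
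\begin{enumerate}
\item If $M\in GL_2(\F)$ and $w\cdot M=w$ in $\F_3$, then $M\in k^\times I$.
\item If two commuting elements of $\F$ can be evaluated on commuting $u,v$, then their values are algebraically dependent functions.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In $wa+c=(wb+d)w$ let $w$ run over $k$. This gives $b=c=0$ and $a=d$. Taking $w=u$ and $w=v$ shows that $a$ is central.

(2) Substitute $uI+\epsilon A$ and $vI+\epsilon B$, with constant matrices $A,B$. The commutator equals $\epsilon^2[A,B]$ times the Jacobian of the two functions, up to $O(\epsilon^3)$.
\end{proof}

\subsection{Two extensions of the $H_{III}^B$ map}
Put $g(z)=(z+q)(z+p)^{-1}$. The maps
\begin{align*}
\mathcal H_{III}^B:&\quad x=v\,g(uv)^{-1},\quad y=g(uv)\,u,&
\widetilde{\mathcal H}_{III}^B:&\quad x=g(uv)^{-1}v,\quad y=u\,g(uv)
\end{align*}
coincide on commuting variables, and both satisfy $yx=uv$. The first is Doliwa's map \cite{Doliwa}, called $\Lambda_{III}$ in \cite{KK}. The second has the polynomial Lax matrix $L(u,p)=\left(\begin{smallmatrix}u^2&u\\ \lambda u&p\end{smallmatrix}\right)$, with $\lambda$ central. Indeed,
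\[
L(u,p)L(v,q)=\begin{pmatrix}u(uv)v+\lambda uv&u(uv+q)\\ \lambda(uv+p)v&\lambda uv+pq\end{pmatrix}=L(y,q)L(x,p).
\]
With $u=a^{-1}b$, $v=b^{-1}c$, $y=a^{-1}d$, the two maps read $db^{-1}=g(ca^{-1})$ and $b^{-1}d=g(a^{-1}c)$. These are mutually opposite forms of the non-commutative Hirota equation of \cite{BS}. We shall see that both maps are Yang-Baxter and that they are not equivalent. They differ by conjugating $x$ with a function of $v$ and $y$ with a function of $u$. The next section shows that this is the only freedom there ever is, and determines the admissible functions.

\section{Classification of non-abelian quadrirational maps}\label{sec3}

\subsection{The abelian limit}

\begin{prop}\label{moebius}
If $(x,v)$ is a basis of $\F$, then $x=u\cdot M$ for some $M\in GL_2(k(v))$.
\end{prop}
\begin{proof}
We start with an observation. Let $G=G_0(v)+\pi u\rho$, where $G_0$ is a matrix over $k[v]$, and $\pi$ is a column and $\rho$ a row over $k$.

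\smallskip\noindent
$(\ast)$ \emph{If $G(\sigma,\tau)$ has a nonzero kernel over $K$, then $G$ has a nonzero kernel over $\F$.}
\smallskip

Setting $\sigma=0$ does not increase the rank, so $G_0\zeta=0$ for some $\zeta\ne0$ over $k(v)$. If $\zeta$ can be chosen with $\rho\zeta=0$, we are done. Otherwise normalise $\rho\zeta=1$. Then $\rho$ does not annihilate a nonzero kernel vector of $G(\sigma,\tau)$, so $\pi=G_0\eta$ with $\eta$ over $k(v)$. Subtracting a multiple of $\zeta$ we may assume $\rho\eta=0$. Now $\zeta-\eta u$ is a nonzero kernel vector of $G$, which proves $(\ast)$.

Write $x=cL^{-1}b$ as in (c), with $L$ of minimal size $n$. Factor $L_1=PT$, where $P$ is $n\times r$, $T$ is $r\times n$ and $r=\operatorname{rank}L_1$. Put $z=L^{-1}b$, $a=cL^{-1}P$ and $e=Tz$. The entries $a_i$ are linearly independent over $k$. We show that $r=1$.

Let $\partial:\F\to\F\otimes_k\F$ be the derivation with $\partial x=1\otimes1$ and $\partial v=0$. Write $\partial u=\sum f_j\otimes g_j$ with linearly independent $f_j$. Differentiating $x=cL^{-1}b$ gives
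\begin{equation}\label{chain}
\sum_{i,j}a_if_j\otimes g_je_i=-1\otimes 1 .
\end{equation}
In particular $r\ge1$. Expand the right tensor factors in $K((\mathcal G))$. For a nonzero vector of series, let a bar denote the vector of coefficients of the least group element that occurs in it. The ring $\F\otimes_kK$ is a central localisation of $\F[\sigma,\tau]$, hence a domain. So the lowest term of \eqref{chain} is
\[
\Big(\sum a_i\otimes\bar e_i\Big)\Big(\sum f_j\otimes\bar g_j\Big)=-1 .
\]
Rescale $\bar e$ so that its entries are coprime polynomials, and put $A=\sum a_i\bar e_i$. Then $AB=\varphi$ with $B\in\F[\sigma,\tau]$ and $0\ne\varphi\in k[\sigma,\tau]$. The polynomial $A$ has finitely many zeros in $k^2$. Hence $B$ vanishes at almost all points of each component of $\varphi=0$, and is divisible by the equation of that component. Cancelling repeatedly we reach a constant $\varphi$, and then $A$ has degree zero. Thus $\bar e\in K\alpha$ for some nonzero $\alpha\in k^r$.

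The lowest term of $Lz=b$ gives $L(\sigma,\tau)\bar z\in Kb$. Moreover $T\bar z$ is zero or a multiple of $\bar e$. Let the columns of $E$ be a basis of $\{\zeta\in k^n:T\zeta\in k\alpha\}$, a space of dimension $n-r+1$. Then $\bar z$ lies in the span of $E$, so the matrix $G=(LE,\,b)$ has a nonzero kernel at $(\sigma,\tau)$. Its $u$-coefficient has rank one, so by $(\ast)$ it has a nonzero kernel over $\F$. As $L$ is invertible, $z\in E\,\F^{\,n-r+1}$. The entries of $z$ are linearly independent over $k$, so $r=1$.

Now $(\ast)$ applies to $L$ and shows that $\det L(\sigma,\tau)\neq0$. Choose $u_0\in k$ such that $S=L(u_0,v)$ is invertible over $k(v)$. Then
\[
x=cS^{-1}b-cS^{-1}P\,\big((u-u_0)^{-1}+TS^{-1}P\big)^{-1}\,TS^{-1}b .
\]
Since $x\notin k(v)$, this is a composition of translations, inversions and one-sided multiplications by nonzero elements of $k(v)$. Each of these has the form $z\mapsto z\cdot M$.
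\end{proof}

So in a non-abelian quadrirational map, $x$ is a M\"obius transform of $u$ over $k(v)$ and over $k(y)$, and $y$ is a M\"obius transform of $v$ over $k(u)$ and over $k(x)$. These expressions can be evaluated on commuting variables and define a quadrirational map of $\PP\times\PP$, the \emph{abelian limit}. We call the original map an \emph{extension} of its limit, and assign to it the subclass of the limit.

\subsection{The singular scheme}
In this subsection the variables commute. Polynomials are regarded as forms of the stated degree, so missing degrees count as roots at $\infty$. A quadrirational map $R$ has subclass $[2{:}2]$ if
\[
x=s_1/s_2,\qquad y=t_1/t_2,
\]
with coprime $s_1,s_2$ of bidegree $(1,2)$ in $(u,v)$ and coprime $t_1,t_2$ of bidegree $(2,1)$. The inverse and the companions of $R$ then have the same subclass \cite[Section 4]{ABS}. Hence there are four matrices $N_e$ of binary quadratics, nowhere zero on $\PP$ and unique up to constants, with
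\begin{equation}\label{N}
x=u\cdot N_v(v)=u\cdot N_y(y),\qquad v=y\cdot N_u(u)=y\cdot N_x(x).
\end{equation}
We take $(s_1,s_2)=(u,1)N_v(v)$. The \emph{discriminant quartics} are $Q_e=\det N_e$. The next lemma puts the singularity analysis of \cite{ABS} in the form that we need.

\begin{lem}\label{geom}
Let $Z$ be the scheme $s_1=s_2=0$, which has length four.
\begin{enumerate}
\item $Z$ is also the scheme $t_1=t_2=0$. It projects isomorphically onto $Q_u=0$ and onto $Q_v=0$. We write $Z=\sum_j\mu_j\,(u_j,v_j)$.
\item $x$ is non-constant on every line $u=u_0$, and $y$ on every line $v=v_0$. For each $N_e$ and each constant row $\rho\neq0$, the two entries of $\rho N_e$ are linearly independent.
\item $R$ maps the line $u=u_j$ birationally onto a line $y=y_j$, and the line $v=v_j$ onto a line $x=x_j$.
\item The space $W$ of forms of bidegree $(2,2)$ vanishing on $Z$ has dimension five. There is a rational function $\omega$ such that the $s^\sharp=s/\omega$, $s\in W$, are forms of bidegree $(2,2)$ in $(y,x)$ without a common factor.
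\item A nonzero product $\ell_u(u)\ell_v(v)$ of quadratics lies in $W$ if and only if
\begin{equation}\label{split}
\ord_{u_j}\ell_u+\ord_{v_j}\ell_v=\mu_j\quad\text{for all }j .
\end{equation}
In that case $(\ell_u\ell_v)^\sharp=\ell_y(y)\ell_x(x)$, where $\ord_{y_j}\ell_y=\ord_{u_j}\ell_u$ and $\ord_{x_j}\ell_x=\ord_{v_j}\ell_v$.
\end{enumerate}
\end{lem}
\begin{proof}
A generic curve $\Gamma:\ s_1=x_0s_2$ is the graph of a function $u(v)$ of degree two. Both $v$ and $y$ are coordinates on it, and a form of bidegree $(a,b)$ has degree $2a+b$ on it. We use the following remark twice.

\smallskip\noindent
$(\ast\ast)$ \emph{If the base scheme $Z_1$ of a linear system has length at most four, and the fixed part of the system on a generic $\Gamma$ has degree four, then $Z_1=Z$.}
\smallskip

Indeed, the fixed part is $Z_1\cap\Gamma$. So $Z_1$ has length four and lies on every generic $\Gamma$, whence $Z_1\subset Z$.

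(1) The pencil $t_1,t_2$ has degree $5$ on $\Gamma$ and its moving part has degree $1$, so $(\ast\ast)$ applies. Since $N_v$ is nowhere zero, the fibres of $Z$ over the $v$-line have length at most one. So $Z$ embeds in $Q_v=0$, and the lengths agree. The same holds for $Q_u$.

(2) If $x$ were constant on $u=u_0$, a member of the pencil $s_1,s_2$ would vanish on that line. Another member would then cut out a subscheme of $Z$ of length two on it, contradicting (1). The case of $y$ is symmetric. This proves the last claim for $N_v$. The inverse and the companions of $R$ give it for the other three matrices.

(3) On $u=u_j$ the matrix $N_u$ has rank one, so $y$ is constant, while $x$ is not. A birational map is a local isomorphism at the generic point of a curve that it does not contract. The lines $v=v_j$ are treated alike.

(4) The Koszul sequence $0\to\mathcal O(0,-2)\to\mathcal O(1,0)^2\to\mathcal I_Z(2,2)\to0$ gives $\dim W=4+1$. The space $W$ contains $s_i$, $us_i$, $t_i$ and $t_iv$. Its moving part on $\Gamma$ has degree at most $6-4=2$, with equality because $u$ is a ratio of elements of $W$. The same holds on a generic curve $y=y_0$. So in the coordinates $(y,x)$ the rational map defined by $W$ is given by coprime forms of bidegree $(2,2)$.

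(5) By (1), local coordinates at $u_j$ and at $v_j$ each generate the maximal ideal of the local ring $k[\epsilon]/(\epsilon^{\mu_j})$ of $Z$. So $\ell_u\ell_v\in W$ if and only if the left side of \eqref{split} is at least $\mu_j$ for all $j$. As $\sum\mu_j=4$, equality must hold. For generic $s\in W$, neither $s$ nor $s^\sharp$ vanishes on the lines in (3). Comparing the orders of $\ell_u\ell_v/s=(\ell_u\ell_v)^\sharp/s^\sharp$ along them accounts for all four factors of $(\ell_u\ell_v)^\sharp$.
\end{proof}

\subsection{The extensions}
Polynomials are now evaluated on non-commuting variables with $u$ to the left of $v$, and $y$ to the left of $x$.

\begin{thm}\label{thm1}
Let $R$ be a quadrirational map of $\PP\times\PP$ of subclass $[2{:}2]$. Let $\ell_v$ be a quadratic factor of $Q_v$, and let $\ell_u,\ell_y,\ell_x$ be as in Lemma \ref{geom}(5). Then the map
\begin{equation}\label{ext}
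x=\ell_v(v)\,s_2^{-1}s_1\,\ell_v(v)^{-1},\qquad y=\ell_u(u)^{-1}\,t_1t_2^{-1}\,\ell_u(u)
\end{equation}
\begin{enumerate}
\item satisfies, for all $s\in W$,
\begin{equation}\label{key}
\ell_u(u)^{-1}s(u,v)\,\ell_v(v)^{-1}=\ell_y(y)^{-1}s^\sharp(y,x)\,\ell_x(x)^{-1};
\end{equation}
\item is a non-abelian quadrirational extension of $R$, and \eqref{N} holds for it with each $N_e$ replaced by $N_e/\ell_e$;
\item has as its opposite the map attached to $Q_v/\ell_v$.
\end{enumerate}
Every extension of $R$ has this form, for exactly one $\ell_v$ up to a constant.
\end{thm}

We call $\ell_u,\ell_v,\ell_x,\ell_y$ the \emph{denominators} of the extension, and compare denominators up to constants.

\begin{proof}
(1) Write $\br s$ for the left side of \eqref{key}. By \eqref{ext},
\[
\br{s_1}=\br{s_2}x,\quad \br{us_1}=\br{us_2}x,\quad \br{t_1}=y\br{t_2},\quad \br{t_1v}=y\br{t_2v}.
\]
Let the commutative ring $k[Y,X]$ act on $\F$, with $Y$ as left multiplication by $y$ and $X$ as right multiplication by $x$. Choose a basis $e_1,\dots,e_5$ of $W$. The four relations say that a $4\times5$ matrix $\mathcal M(Y,X)$ annihilates the vector $(\br{e_i})$. Two rows of $\mathcal M$ are linear in $X$ and two are linear in $Y$. For commuting variables, $\mathcal M(y,x)$ annihilates $(e_i^\sharp)$.

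The matrix $\mathcal M$ has rank four. A dependence of its rows at a generic point $(y_0,x_0)$ would read
\[
(\alpha+\beta u)(s_1-x_0s_2)=(t_1-y_0t_2)(\gamma+\delta v),
\]
but $s_1-x_0s_2$ is irreducible and quadratic in $v$, so both sides must vanish. The signed maximal minors of $\mathcal M$ have bidegree at most $(2,2)$ and are proportional to the coprime forms $e_i^\sharp$. Hence they equal $c\,e_i^\sharp$ with $c\in k^\times$. Cramer's rule in the $k[Y,X]$-module $\F$ now gives
\[
s_0^\sharp(Y,X)\,\br s=s^\sharp(Y,X)\,\br{s_0}\qquad\text{for all }s,s_0\in W .
\]
For $s_0=\ell_u\ell_v$ we have $\br{s_0}=1$, so $\ell_y(y)\br s\ell_x(x)=s^\sharp(y,x)$. This is \eqref{key}.

(2) By \eqref{mob}, the formulas \eqref{ext} say that $x=u\cdot(N_v/\ell_v)$ and $v=y\cdot(N_u/\ell_u)$. So $(x,v)$ and $(u,y)$ are bases. Since $t_1^\sharp=y\,t_2^\sharp$ and $(t_1v)^\sharp=y\,(t_2v)^\sharp$, the polynomials $t_2^\sharp$ and $(t_2v)^\sharp$ are linear in $y$. Therefore \eqref{key} gives
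\[
v=\br{t_2}^{-1}\br{t_2v}=\ell_x(x)\,(t_2^\sharp)^{-1}(t_2v)^\sharp\,\ell_x(x)^{-1}=y\cdot\big(N_x(x)/\ell_x(x)\big).
\]
Thus $y$ is a M\"obius transform of $v$ over $k(x)$, and $(x,y)$ is a basis. In the same way $u=\br{us_2}\br{s_2}^{-1}$ gives $x=u\cdot(N_y/\ell_y)$.

(3) Reverse the products in $x$ and use \eqref{mob}. Since $JN_v^{T}J^{-1}=Q_vN_v^{-1}$, the result is $u\cdot(N_v\ell_v/Q_v)$. The claim then follows from the uniqueness proved below.

\smallskip
Now let $(x,y)$ be any extension of $R$. By Proposition \ref{moebius}, $x=u\cdot(N_v(v)/f(v))$ with $f$ a rational form of degree two. Evaluate $x$ on
\[
u=\begin{pmatrix}\alpha&1\\0&\tilde\alpha\end{pmatrix},\qquad
v=\begin{pmatrix}\beta&0\\0&\tilde\beta\end{pmatrix},
\]
with $\alpha,\beta,\tilde\alpha,\tilde\beta$ independent commuting variables. The upper right entry is
\begin{equation}\label{corner}
\frac{f(\beta)}{s_2(\alpha,\beta)}\cdot\frac{Q_v(\tilde\beta)}{f(\tilde\beta)\,s_2(\tilde\alpha,\tilde\beta)} .
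\end{equation}
In particular $x$ determines $f$ up to a constant.

Fix $v_0\in\PP$. After constant M\"obius changes of $v$ and $x$ we may assume that $v_0$ is finite and that $s_2(u,v_0)\not\equiv0$. Let $\mathcal O$ be the local ring of the divisor $\beta=v_0$. The element $y$ is a M\"obius transform of $v$ over $k(u)$, and by Lemma \ref{geom}(2) its abelian limit is non-constant on $v=v_0$. So $y$ evaluates to a triangular matrix over $\mathcal O$ whose diagonal entries have non-constant residues. Every nonzero element of $k(y)$ is then invertible over $\mathcal O$.

Next use the expression of $x$ as a M\"obius transform of $u$ over $k(y)$. Its denominator is invertible over $\mathcal O$, because the abelian limit of $x$ is finite on $v=v_0$. Hence \eqref{corner} lies in $\mathcal O$, and $f$ has no pole at $v_0$. The divisor $\tilde\beta=v_0$ shows in the same way that $Q_v/f$ has no pole at $v_0$. As $v_0$ is arbitrary, $f$ is a quadratic factor of $Q_v$.

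It remains to show that $x$ determines $y$. Let $(x,y)$ and $(x,\tilde y)$ be extensions of $R$. By Proposition \ref{moebius} and \eqref{mob},
\[
\tilde y=h(u)\,y\,h(u)^{-1}=g(x)\,y\,g(x)^{-1}
\]
for some rational functions $h,g$. So $h(u)^{-1}g(x)$ commutes with $y$. By Lemma \ref{easy}(2), in the abelian limit $g(x)/h(u)$ is algebraic over $k(y)$, and therefore lies in $k(y)$. By Lemma \ref{geom}(2) for the companion map, $x$ is non-constant on every line $u=u_0$ of the $(u,y)$-plane, and so is $y$. Hence $h$ has no zeros or poles on $\PP$, and $\tilde y=y$.
\end{proof}

By \cite[Theorem 1]{ABS}, every map of subclass $[2{:}2]$ becomes one of $F_I,\dots,F_V$ after M\"obius changes of the four variables. Their multiplicities $\mu$ are $(1,1,1,1)$, $(1,1,2)$, $(2,2)$, $(1,3)$ and $(4)$. Counting quadratic factors gives $6,4,3,2$ and $1$ extensions. So every non-abelian quadrirational map of subclass $[2{:}2]$ is, after such changes, an instance of one of sixteen formulas.

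\section{Classification of non-abelian Yang-Baxter maps}\label{sec4}

\begin{lem}\label{lax}
Let $(u,v)\mapsto(x,y)$ be an extension as in Theorem \ref{thm1}. Let $N_1,\dots,N_4$ be matrices of the kind in \eqref{N}, belonging to any maps of subclass $[2{:}2]$. Suppose that $N_1(u)N_2(v)$ is proportional to $N_3(y)N_4(x)$ in the abelian limit. For nonzero quadratics $h_1,\dots,h_4$, the equation
\begin{equation}\label{laxeq}
\frac{N_1(u)}{h_1(u)}\,\frac{N_2(v)}{h_2(v)}=c\,\frac{N_3(y)}{h_3(y)}\,\frac{N_4(x)}{h_4(x)}
\end{equation}
holds over $\F$ for some $c\in k^\times$ if and only if $h_1,h_2,h_3,h_4$ equal $\ell_u,\ell_v,\ell_y,\ell_x$ up to constants.
\end{lem}
\begin{proof}
First let the variables commute, and let $Z_1$ be the scheme $N_1(u)N_2(v)=0$. As $N_2$ is nowhere zero, $\det N_1$ vanishes on $Z_1$. The fibre of $Z_1$ over $u_0$ lies in $\rho N_2(v)=0$, where $\rho$ is a nonzero row of $N_1(u_0)$. By Lemma \ref{geom}(2) this fibre has length at most one. So $Z_1$ has length at most four.

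On a generic curve $x=x_0$ the entries of $N_1N_2$ have degree $6$. Their moving part is given by $N_3(y)N_4(x_0)$ and has degree $2$. By $(\ast\ast)$ we get $Z_1=Z$, so the entries of $N_1N_2$ lie in $W$. The entries of $N_3(y)N_4(x)$ also have finitely many common zeros, hence no common factor. Therefore $(N_1N_2)^\sharp=c_0N_3N_4$ with $c_0\in k^\times$. By \eqref{key}, over $\F$,
\[
G:=\ell_u(u)^{-1}N_1(u)N_2(v)\,\ell_v(v)^{-1}=c_0\,\ell_y(y)^{-1}N_3(y)N_4(x)\,\ell_x(x)^{-1}.
\]
This proves sufficiency.

Conversely, \eqref{laxeq} gives $\xi G=G\eta$ with
\[
\xi=\frac{h_3}{\ell_y}(y)\,\frac{\ell_u}{h_1}(u),\qquad
\eta=\frac{c}{c_0}\,\frac{\ell_x}{h_4}(x)\,\frac{h_2}{\ell_v}(v).
\]
So $\xi$ commutes with all ratios $G_{ab}G_{a'b'}^{-1}$. In the abelian limit these ratios include two algebraically independent functions. Otherwise the map $(u,v)\mapsto N_1(u)N_2(v)\in PGL_2$ would have rank at most one, and the nonzero traceless parts of $N_1^{-1}\frac{dN_1}{du}$ and $\frac{dN_2}{dv}N_2^{-1}$ would be proportional. The second would then be a multiple of a constant matrix. For a left eigenvector $\rho$ of that matrix, $\rho N_2(v)$ would have constant direction, contradicting Lemma \ref{geom}(2).

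By Lemma \ref{easy}(2) the abelian limit of $\xi$ is constant, and so is that of $\eta$, which equals it. Since $u,y$ are independent and so are $x,v$, all four quotients are constant.
\end{proof}

Consider six maps, applied to $(u,v,w)$ as follows:
\begin{equation}\label{faces}
\begin{aligned}
C(v,w)&=(v',w'),& B(u,w')&=(u',w''),& A(u',v')&=(u'',v''),\\
\tilde A(u,v)&=(\tilde u,\tilde v),& \tilde B(\tilde u,w)&=(\hat u,\tilde w),& \tilde C(\tilde v,\tilde w)&=(\hat v,\hat w).
\end{aligned}
\end{equation}
Identify the positions of $u'',v'',w''$ with those of $\hat u,\hat v,\hat w$. The maps are then the faces of a cube and the variables are its twelve edges. Each edge receives a denominator from each of its two faces.

\begin{thm}\label{thm2}
Six non-abelian quadrirational maps of subclass $[2{:}2]$ satisfy
\begin{equation}\label{cube}
A_{12}B_{13}C_{23}=\tilde C_{23}\tilde B_{13}\tilde A_{12}
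\end{equation}
if and only if their abelian limits satisfy it and the two denominators agree on every edge.

In particular, an extension $R^{pq}$ of a Yang-Baxter family of subclass $[2{:}2]$ is Yang-Baxter if and only if there are quadratics $\ell_p$ such that each $R^{pq}$ has
\begin{equation}\label{crit}
\ell_u=\ell_x=\ell_p,\qquad \ell_v=\ell_y=\ell_q .
\end{equation}
\end{thm}
\begin{proof}
Fix a face. For each of its edges $e$, let $L(e)=N_e/\ell_e$ be the matrix of Theorem \ref{thm1}(2) for the \emph{other} face containing $e$. It carries the transversal variable at one end of $e$ to the transversal variable at the other end. By the Lax equation of the face we mean \eqref{laxeq} for these four matrices.

Suppose that \eqref{cube} holds. Its abelian limit then holds too. The product of the four matrices $L(e)^{\pm1}$ around a face fixes the transversal variable at the starting corner. Each face has a transversal variable which forms a basis of $\F_3$ with two adjacent edges of the face. The bases are $(u,v,w)$ for $C$ and $\tilde A$, $(u,v,w')$ for $B$, $(\tilde u,v,w)$ for $\tilde B$, and $(u'',v'',w'')$ for $A$ and $\tilde C$. By Lemma \ref{easy}(1) the product is a constant scalar, which is the Lax equation of the face. By Lemma \ref{lax} the denominators agree on its four edges.

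Conversely, suppose that the abelian limits satisfy \eqref{cube} and that the denominators agree. The same argument in commuting variables gives the proportionality assumed in Lemma \ref{lax}, on every face. So all the Lax equations hold. With the matrices attached to the face $C$,
\[
u''=u\cdot L(w')L(v'),\qquad \hat u=u\cdot L(v)L(w),
\]
so $u''=\hat u$. With those attached to $\tilde A$,
\[
w''\cdot L(u)L(v)=w=\hat w\cdot L(\tilde v)L(\tilde u),
\]
so $w''=\hat w$. Using this and the matrices attached to $B$,
\[
v''\cdot L(u')=\tilde v\cdot L(u)L(w'),\qquad \hat v\cdot L(u')=\tilde v\cdot L(w'')L(u'),
\]
so $v''=\hat v$.

Finally take $A=\tilde A=R^{pq}$, $B=\tilde B=R^{pt}$ and $C=\tilde C=R^{qt}$. The four edges $u,\tilde u,u',u''$ equate each of $\ell_u,\ell_x$ for $R^{pq}$ with each of $\ell_u,\ell_x$ for $R^{pt}$. The edges of the second direction equate $\ell_v,\ell_y$ for $R^{pq}$ with $\ell_u,\ell_x$ for $R^{qt}$. Those of the third equate $\ell_v,\ell_y$ for $R^{pt}$ and for $R^{qt}$. Taken over all triples, these conditions amount to \eqref{crit}.
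\end{proof}

We apply this to the $F$ and $H$ lists, represented by the abelian limits of the maps in Appendix \ref{app}. For each of them there are points $e_j(p)$ and a permutation $\pi$ such that
\[
u_j=e_j(p),\qquad y_j=e_j(q),\qquad v_j=e_{\pi(j)}(q),\qquad x_j=e_{\pi(j)}(p).
\]
They are read off from the common zeros of $s_1,s_2$ and are shown in Table \ref{tab}. An extension is described by the integers $n_j=\ord_{u_j}\ell_u$, with $0\le n_j\le\mu_j$ and $\sum n_j=2$.

\begin{table}[ht]
\centering
\begin{tabular}{llllll}
\hline
map & $e_j(p)$ & $\mu_j$ & $\pi$ & extensions & $\ell_p(z)$ of the Yang-Baxter ones\\
\hline
$F_I$ & $0,1,\infty,p$ & $1,1,1,1$ & id & 6 & none\\
$F_{II}$ & $0,1,\infty$ & $1,1,2$ & id & 4 & none\\
$F_{III}$ & $0,\infty$ & $2,2$ & id & 3 & $z$\\
$F_{IV}$ & $0,\infty$ & $1,3$ & id & 2 & none\\
$F_V$ & $\infty$ & $4$ & id & 1 & $1$\\
$H_I$ & $0,1,\infty,p$ & $1,1,1,1$ & $(0\,1)(\infty\,p)$ & 6 & $z,\ z-1,\ z(z-p),\ (z-1)(z-p)$\\
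$H_{II}$ & $0,1,\infty$ & $1,1,2$ & $(0\,1)$ & 4 & $z,\ z-1$\\
$H_{III}^A$ & $0,\infty$ & $2,2$ & id & 3 & $z$\\
$H_{III}^B$ & $0,\infty$ & $2,2$ & $(0\,\infty)$ & 3 & $z,\ 1,\ z^2$\\
$H_V$ & $\infty$ & $4$ & id & 1 & $1$\\
\hline
\end{tabular}
\caption{The non-abelian extensions of the $F$ and $H$ lists.}\label{tab}
\end{table}

\begin{thm}\label{thm3}
\begin{enumerate}
\item An extension of a family in the $F$ or $H$ list is Yang-Baxter if and only if $n$ is independent of $p,q$ and $n_j+n_{\pi(j)}=\mu_j$ for all $j$. The solutions are the thirteen shown in Table \ref{tab}.
\item They form exactly eight equivalence classes, listed in Appendix \ref{app}. There are two over $H_{III}^B$, and one over each of $H_I$, $H_{II}$, $H_{III}^A$, $H_V$, $F_{III}$ and $F_V$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{geom}(5), $\ell_u$ and $\ell_y$ have order $n_j$ at $e_j$, while $\ell_v$ and $\ell_x$ have order $\mu_j-n_j$ at $e_{\pi(j)}$. So \eqref{crit} is the stated condition. Solving it gives the last column of the table.

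(2) A conjugation transports the denominators, and these determine the extension. The symmetry $z\mapsto1-z$ of $H_{II}$ exchanges its two solutions. The symmetry $z\mapsto p/z$ of $H_{III}^B$ exchanges $\ell_p=1$ and $\ell_p=z^2$. Neither is equivalent to $\ell_p=z$, whose roots are distinct.

When $Z$ consists of four points, it determines the pencils $s_1,s_2$ and $t_1,t_2$, and the values $x_j,y_j$ fix their normalisation. Let $\gamma$ be a permutation commuting with $\pi$. There is a M\"obius transformation $\kappa_p$ sending each $e_j(p)$ to $e_{\gamma(j)}(p')$, for a suitable $p'$. By the preceding sentence it conjugates $H_I$ to $H_I$ with parameters $p',q'$. The transpositions $(0\,1)$ and $(\infty\,p)$ commute with $\pi$ and together act transitively on the four solutions. So these are equivalent.

Extensions of different members of the lists are inequivalent because their abelian limits are \cite{PSTV}.
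\end{proof}

Three remarks relate this to \cite{KK}, whose notation we use.
\begin{itemize}
\item The map $\mathcal K_I$ of \cite{KK} is the extension of $H_I$ with $\ell_p=z$. Inverting $u,v,x,y,p,q$ in its formula and clearing inverses gives
\begin{align*}
x&=pv\,(qu+pv-q(p+uv))^{-1}(u+v-q-uv),\\
y&=q\,(u+v-p-uv)(qu+pv-p(q+uv))^{-1}u,
\end{align*}
which is $\Lambda_I$. So these two maps are equivalent.
\item The maps $\mathcal H_I$ and $\mathcal F_I$ of \cite{KK} are defined by twisting $\mathcal K_I$ with $\phi:z\mapsto(z-p)(z-1)^{-1}$ and with $\phi$ composed with $z\mapsto pz^{-1}$. But $\phi$ exchanges $\{0,\infty\}$ with $\{1,p\}$. It therefore conjugates $\mathcal K_I$ to $\mathcal K_I^{\op}$, and is a symmetry only in the abelian limit. In both twisted maps $\ell_u$ has roots $0,\infty$ and $\ell_x$ has roots $1,p$, so they are not Yang-Baxter.
\item The failure of $\mathcal F_{IV}$ can be seen by hand. Here $x=u\cdot N^{pq}(v)$ with $N^{pq}(v)=\left(\begin{smallmatrix}v&1\\(p-q-v)v&-v\end{smallmatrix}\right)$. By Lemma \ref{easy}(1), the Yang-Baxter relation would force $N^{tp}(u)N^{tq}(v)=c\,N^{tq}(y)N^{tp}(x)$ with $c$ constant. The upper right entries of the two products are $u-v$ and $y-x=u-v+p-q$.
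\end{itemize}

The extensions that fail satisfy a different relation.

\begin{prop}\label{twist}
Let $R^{pq}$ be an extension of a family in the $F$ or $H$ list, with $n$ independent of $p,q$, that is not Yang-Baxter.
\begin{enumerate}
\item With parameters suppressed, $R^{\op}_{12}R_{13}R^{\op}_{23}=R_{23}R^{\op}_{13}R_{12}$.
\item Let $\mathbb D$ be a division algebra or a matrix algebra over a field containing the parameters, with a linear anti-involution $*$. Then $S=(*\times\mathrm{id})\,R\,(\mathrm{id}\times*)$ satisfies the Yang-Baxter relation on $\mathbb D$ wherever both sides are defined.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Table \ref{tab}, every $n$ that violates $n_j+n_{\pi(j)}=\mu_j$ satisfies $n_{\pi(j)}=n_j$. So for $R$ the denominators $\ell_u,\ell_y$ have orders $n$, and $\ell_v,\ell_x$ have orders $\mu-n$. For $R^{\op}$ the two are exchanged. In \eqref{faces} take $\tilde A,B,\tilde C$ from $R$ and $A,\tilde B,C$ from $R^{\op}$. The edges $u,w,v',\tilde v,u'',w''$ receive $n$ from both faces, and the other six receive $\mu-n$ from both. Theorem \ref{thm2} applies.

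(2) Let $I_i$ denote $*$ acting on the $i$-th factor. Then $S_{ij}=I_iR_{ij}I_j$ and $I_iR_{ij}I_i=I_jR^{\op}_{ij}I_j$. Hence
\[
S_{12}S_{13}S_{23}=I_2\,R^{\op}_{12}R_{13}R^{\op}_{23}\,I_2,\qquad
S_{23}S_{13}S_{12}=I_2\,R_{23}R^{\op}_{13}R_{12}\,I_2,
\]
and these agree by (1) and fact (a).
\end{proof}

For example, $F_{IV}$ extends to the Yang-Baxter map
\[
x=v+(p-q)\,v\,(u^{T}-v)^{-1},\qquad y=u+(p-q)(u-v^{T})^{-1}u
\]
on square matrices of any size. In this way all ten maps of the $F$ and $H$ lists extend to Yang-Baxter maps on matrices.

\section{Conclusions}\label{sec5}

A non-abelian quadrirational map of subclass $[2{:}2]$ is an abelian one together with a splitting of its four singular points, counted with multiplicity, into two ordered halves. It is Yang-Baxter exactly when its limit is Yang-Baxter and the splitting is the same on input and output and depends only on the parameter. The Lax matrices are then the matrices $N_e/\ell_e$.

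The $F$ and $H$ lists do not contain all abelian Yang-Baxter families of subclass $[2{:}2]$, as pointed out in \cite{KKN}. Theorems \ref{thm1} and \ref{thm2} apply to the other families without change, while the count in Theorem \ref{thm3} concerns the two lists only. We have not treated the subclasses $[1{:}1]$ and $[1{:}2]$, where Lemma \ref{geom}(2) can fail, nor non-central parameters. It would also be interesting to know whether the hierarchies of \cite{Kass} admit a similar description by splittings of a divisor.

\appendix
\section{The non-abelian lists}\label{app}

All maps are written as $(u,v)\mapsto(x,y)$, with $p\ne q$. We assume $p,q\ne0$ in types $I$, $II$, $III$, and also $p,q\ne1$ in type $I$. The abelian limits are the maps of \cite{ABS,PSTV}, up to equivalence.

\subsection*{The eight Yang-Baxter maps}
\begin{align*}
&\begin{aligned}
x&=v\,(uv+q(1-u-v))^{-1}(uv+p-qu-pv),\\
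y&=(uv+q-qu-pv)(uv+p(1-u-v))^{-1}u,
\end{aligned}&&(\mathcal K_I,\text{ over }H_I)\\[5pt]
&\begin{aligned}
x&=q^{-1}v\,(1-u-v)^{-1}(p-qu-pv),\\
y&=p^{-1}(q-qu-pv)(1-u-v)^{-1}u,
\end{aligned}&&(\mathcal K_{II},\text{ over }H_{II})\\[5pt]
&x=q^{-1}v(u+v)^{-1}(qu+pv),\quad y=p^{-1}(qu+pv)(u+v)^{-1}u,&&(\mathcal H_{III}^A)\\
&x=v(uv+q)^{-1}(uv+p),\quad y=(uv+q)(uv+p)^{-1}u,&&(\mathcal H_{III}^B)\\
&x=(uv+q)^{-1}(uv+p)v,\quad y=u(uv+q)(uv+p)^{-1},&&(\widetilde{\mathcal H}_{III}^B)\\
&x=v-(p-q)(u+v)^{-1},\quad y=u+(p-q)(u+v)^{-1},&&(\mathcal H_V)\\
&x=q^{-1}v(u-v)^{-1}(qu-pv),\quad y=p^{-1}(qu-pv)(u-v)^{-1}u,&&(\mathcal F_{III})\\
&x=v+(p-q)(u-v)^{-1},\quad y=u+(p-q)(u-v)^{-1}.&&(\mathcal F_V)
\end{align*}
The denominator is $\ell_p=1$ for $\widetilde{\mathcal H}_{III}^B$, $\mathcal H_V$ and $\mathcal F_V$, and $\ell_p=z$ for the other five. All these maps except $\widetilde{\mathcal H}_{III}^B$ occur in \cite{KK}, where the earlier sources for several of them are given.

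\subsection*{Extensions of $F_I$, $F_{II}$ and $F_{IV}$}
Proposition \ref{twist} applies to the following extensions, for which $\ell_u=u$:
\[
x=\gamma_p\,\ell_v\,\delta^{-1}\nu\,v\,\ell_v^{-1},\qquad y=\gamma_q\,\nu\,\delta^{-1}u,
\]
where
\begin{align*}
F_I:\quad&\gamma_p=p,\quad \ell_v=(v-1)(v-q),\quad \nu=(1-q)u+q-p+(p-1)v,\\
&\delta=q(1-p)u+(p-q)uv+p(q-1)v,\\
F_{II}:\quad&\gamma_p=p^{-1},\quad \ell_v=v-1,\quad \nu=pu-qv+q-p,\quad \delta=u-v,\\
F_{IV}:\quad&\gamma_p=1,\quad \ell_v=1,\quad \nu=u-v+p-q,\quad \delta=u-v.
\end{align*}

\end{document}
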